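\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}

\title{A short proof of the planted 3-coloring theorem for expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any $d$-regular graph whose nontrivial eigenvalues are at most $cd$ in absolute value, give its vertices three colors at random, and delete the monochromatic edges. David and Feige [2016] proved that if $c$ is a small constant, then with high probability the resulting graph can be 3-colored in polynomial time. We give a self-contained proof of about two pages, with $c=1/24$. It drops the iterative recoloring phase of their algorithm and needs no estimates on the color statistics of individual vertices. The same lemmas give their partial coloring theorem in all four planted models. We also shorten their hardness proof for random hosts with adversarial planting.
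\end{abstract}

\section{Introduction}

A 3-coloring of a graph is \emph{legal} if the two ends of every edge get different colors. Finding one is NP-hard, even in graphs of maximum degree four~\cite{GJS}. The problem becomes tractable when the coloring is planted in a random graph. Blum and Spencer~\cite{BS} showed this for polynomially large degrees, and Alon and Kahale~\cite{AK} for large constant degrees. David and Feige~\cite{DF} then showed that the random graph may be replaced by an arbitrary spectral expander, as long as the planted coloring stays random. The purpose of this paper is to give a simple proof of their theorem.

\subsection{The hosted coloring models}

We recall the setting of~\cite{DF}. One starts with a \emph{host graph} $H$ on a set $V$ of $n$ vertices and a \emph{planted coloring} $\sigma:V\to\{1,2,3\}$. The input graph $G$ consists of those edges of $H$ whose ends have different planted colors. Each ingredient can be chosen in two ways.
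\begin{itemize}
\item $H_A$: the host is an arbitrary $d$-regular \emph{$\lambda$-expander}, meaning that all eigenvalues of its adjacency matrix except the largest lie in $[-\lambda,\lambda]$.
\item $H_R$: the host is drawn from $G_{n,p}$ with $p=d/n$. Here $\lambda$ stands for $\Theta(\sqrt d)$.
\item $P_A$: an adversary who has seen $H$ chooses $\sigma$. It must be \emph{balanced}, that is, have three classes of equal size.
\item $P_R$: the colors $\sigma(v)$ are independent and uniform.
\end{itemize}
Algorithms are given $G$ and the parameters $d,\lambda$. A \emph{$b$-partial coloring} colors all but at most $b$ vertices and, up to renaming the colors, agrees with $\sigma$ on every vertex that it colors. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\subsection{Main results}

The first statement is Theorem~1.1 of~\cite{DF}.

\begin{thm}\label{thm:partial}
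Let $d$ exceed a sufficiently large constant. In each of the models $H_A/P_A$, $H_A/P_R$, $H_R/P_A$ and $H_R/P_R$, a $b$-partial coloring with $b=O((\lambda/d)^2n)$ can be found in polynomial time. In the three models that involve randomness, this holds with high probability.
\end{thm}

The main theorem is the following. It is Theorem~1.3 of~\cite{DF}, with the explicit constant stated in the appendix of that paper.

\begin{thm}[Main theorem]\label{thm:main}
There is a polynomial time algorithm such that, for every $d\le n-1$ and every $d$-regular $\lambda$-expander $H$ with $\lambda\le d/24$, if a random coloring is planted in $H$ then with high probability the algorithm finds a legal 3-coloring of $G$.
\end{thm}

The complete proof is in Appendices~\ref{app:facts} and~\ref{app:AR}. Its only outside ingredients are Weyl's inequality for eigenvalues and the fact that three random color classes have nearly equal sizes.

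The other result announced in the abstract of~\cite{DF} is that the planting cannot be made adversarial, even if the host is random. We include a short proof of this too. It is their Theorem~1.4b, in the form proved in their appendix for $0.467\le\delta<1/2$.

\begin{thm}\label{thm:hard}
Fix $3/7<\delta<1/2$ and $\gamma>0$, and consider the model $H_R/P_A$ with $d=n^\delta$. Suppose that a randomized polynomial time algorithm finds a legal 3-coloring with probability at least $\gamma$, against every adversary and for all large $n$ divisible by $3$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{thm}

We do not revisit Theorems~1.2 and~1.4a of~\cite{DF}, whose arguments are already brief.

\subsection{Related work}

The outline of our algorithm is inherited. Alon and Kahale~\cite{AK} introduced the sequence of spectral approximation, iterative recoloring, uncoloring and exhaustive search. The reason why uncoloring leaves no errors (Lemma~\ref{lem:sound}) is also theirs. David and Feige~\cite{DF} added the safe recoloring step, together with the idea that a set which resists this step is exponentially unlikely in the size of its boundary. Ben-Shimon and Vilenchik~\cite{BV} merged recoloring and uncoloring into one message passing procedure for random hosts. Our contribution is to remove iterative recoloring altogether, and to give a more direct analysis of the steps that remain.

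Later work has mostly widened the class of inputs. Kumar, Louis and Tulsiani~\cite{KLT} adapt the analysis of~\cite{AK} to pseudorandom colorings. Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV} study one-sided expanders, including randomly planted colorings in them. Our proof does not cover that weaker hypothesis. Wrzos-Kaminska~\cite{WK} recovers an adversarially planted coloring approximately, in sublinear time.

We use several standard devices. Viewing the input as a low rank matrix plus a perturbation is in the spirit of McSherry~\cite{McS}, and the estimate in Lemma~\ref{lem:spectral} is of Davis--Kahan type~\cite{DK}. Searching a net in an eigenspace is known as subspace enumeration~\cite{ABS}, and is applied to coloring in~\cite{KLT,BHSV}. Summing over connected sets by means of percolation is a classical way to count lattice animals~\cite{Kes}. It takes the place of the counting lemma that~\cite{DF} quotes from~\cite{KRS}. The proof of Theorem~\ref{thm:hard} follows the plan of~\cite{DF}, which draws on Juels and Peinado~\cite{JP} and was later adapted by Feige and Grinberg~\cite{FG}.

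\section{Overview of proofs}

\subsection{An algorithm for partial colorings}

Let $A_G$ be the adjacency matrix of $G$ and let $J$ be the all-ones matrix. A vertex without a color is called \emph{free}. The first step produces a constant number of candidate colorings, and the later steps are run on each of them.

\begin{enumerate}
\item \emph{Spectral candidates.} Let $L$ be the span of the eigenvectors for the three largest eigenvalues of $M=\frac dnJ-A_G$. Take a set $N$ of constant size such that every vector in $L$ of norm at most $\sqrt n$ is within distance $\sqrt n/2000$ of a member of $N$. Each triple $(x_1,x_2,x_3)\in N^3$ gives a \emph{candidate}, which colors $v$ by an index $i$ maximizing $x_i(v)$.
\item \emph{Cautious uncoloring.} While some colored vertex has fewer than $d/10$ neighbors of some color other than its own, make that vertex free.
\item \emph{Safe recoloring.} While some free vertex has neighbors of two different colors, give it the third color.
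\end{enumerate}

The proof in~\cite{DF} estimates the whole spectrum of $G$ and bounds the number of vertices with atypical neighborhoods, separately for random and for adversarial planting. It then recolors iteratively until the number of errors is comparable to that bound, and finds a large core that avoids both the errors and the atypical vertices. Three observations let us avoid this work.

First, for every planting, $M$ is within $2\lambda$ in operator norm of a rank three matrix that encodes $\sigma$. It follows that some candidate is wrong on less than $6\%$ of the vertices.

Second, this crude accuracy is already enough for Step~2. We do not try to show that few vertices become free, only that each color keeps $n/5$ vertices. One application of the expander mixing lemma, at the first moment when this would fail, proves it.

Third, the sharp bound $O((\lambda/d)^2n)$ comes from Step~3. A vertex that is still free after this step has no host edge to one of three large sets, and an expander has few such vertices.

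\subsection{Adversarial expanders with random planting}

One more step completes the algorithm.
\begin{enumerate}
\item[4.] \emph{Brute force.} If every component of the subgraph of $G$ induced by the free vertices has at most $\log_3n$ vertices, try to extend the coloring to each component by exhaustive search. If the result is a legal coloring of $G$, output it.
\end{enumerate}
A set of $s$ vertices with $t$ outside neighbors can be a free component with probability at most $3^s(2/3)^t$. Expansion gives $t>24s$, and then this bound is much smaller than the probability that the set is a cluster in an auxiliary percolation process. There are at most $n$ clusters, so the union bound needs no counting.

\subsection{Hardness for random graphs with adversarial planting}

As in~\cite{DF}, a sparse hard instance is hidden in the random host, and the adversary uses the planting to cut it off. We use a four-vertex gadget to make the instance sparse. A single likelihood ratio computation then replaces both the count of induced copies and the subsequent comparison of distributions.

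\subsection{An open question}

Our use of the negative side of the spectrum of $H$ is confined to Lemmas~\ref{lem:spectral}, \ref{lem:large} and~\ref{lem:recolor} and to the test in Appendix~\ref{app:partial}. It would be interesting to know whether random planting in one-sided expanders~\cite{BHSV} admits an equally short analysis.

\appendix

\section{Notation and useful facts}\label{app:facts}

Let $V_i=\sigma^{-1}(i)$. We write $\one_X$ for the indicator vector of $X$, and $\|\cdot\|$ for the Euclidean norm and the operator norm. Put $E=A_H-\frac dnJ$. Lemmas~\ref{lem:spectral}--\ref{lem:recolor} are deterministic, and assume only that
\begin{equation}\label{eq:hyp}
\|E\|\le\lambda\le d/24\qquad\text{and}\qquad |V_i|\ge0.33n\quad(i=1,2,3).
\end{equation}
A $d$-regular $\lambda$-expander has $\|E\|\le\lambda$. The condition on the sizes holds for a balanced planting, and by Chebyshev's inequality it holds with high probability for a random planting.

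Let $e(X,Y)=\one_X^{\mathsf T}A_H\one_Y$. Note that this counts edges of the \emph{host}. Since $|\one_X^{\mathsf T}E\one_Y|\le\lambda\|\one_X\|\,\|\one_Y\|$, we have the expander mixing lemma~\cite{AC}:
\begin{equation}\label{eq:mix}
\Big|e(X,Y)-\frac dn|X||Y|\Big|\le\lambda\sqrt{|X||Y|}.
\end{equation}
In particular,
\begin{equation}\label{eq:empty}
e(X,Y)=0\quad\Longrightarrow\quad|X||Y|\le(\lambda/d)^2n^2.
\end{equation}
A colored vertex is \emph{correct} if it carries its planted color, and \emph{wrong} otherwise. We will use repeatedly that $G$ has no edges inside a class $V_i$, and that $G$ and $H$ agree between different classes.

\section{Adversarial host and random planting, $H_A/P_R$}\label{app:AR}

\subsection{Spectral candidates}

\begin{lem}\label{lem:spectral}
Some candidate has at most $0.058n$ wrong vertices.
\end{lem}

\begin{proof}
Let $S=\sum_i\one_{V_i}\one_{V_i}^{\mathsf T}$, and let $F$ be $E$ with its three diagonal blocks $V_i\times V_i$ set to zero. Then $A_G=\frac dn(J-S)+F$, that is,
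\[
M=\frac dnS-F.
\]
The block diagonal part of $E$ has norm at most $\lambda$, so $\|F\|\le2\lambda$. As $S$ has rank three, Weyl's inequality shows that all eigenvalues of $M$ on $L^\perp$ are at most $2\lambda$.

Fix $i$ and put $a=d|V_i|/n\ge0.33d$. We have $(aI-M)\one_{V_i}=F\one_{V_i}$. The right side is $E\one_{V_i}$ with some coordinates set to zero, so its norm is at most $\lambda\sqrt{|V_i|}$. Projecting onto $L^\perp$, where $aI-M$ has eigenvalues at least $a-2\lambda$, gives
\[
\operatorname{dist}(\one_{V_i},L)\le\frac{\lambda}{a-2\lambda}\sqrt{|V_i|}\le\frac{\sqrt{|V_i|}}{5.92}<0.169\sqrt{|V_i|}.
\]
Since $\sqrt n/2000\le0.001\sqrt{|V_i|}$, some $x_i\in N$ satisfies $\|x_i-\one_{V_i}\|\le0.17\sqrt{|V_i|}$.

Consider the candidate given by $(x_1,x_2,x_3)$. If $v\in V_i$ receives a color $j\ne i$, then $x_j(v)\ge x_i(v)$, and hence $(1-x_i(v))^2+x_j(v)^2\ge\frac12$. The number of wrong vertices is therefore at most
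\[
2\sum_i\|x_i-\one_{V_i}\|^2\le2(0.17)^2n<0.058n.\qedhere
\]
\end{proof}

The third largest eigenvalue of $M$ is at least $0.33d-2\lambda$, well above the fourth. So $L$ can be approximated to any constant accuracy in polynomial time, which is enough to construct $N$.

\subsection{Cautious uncoloring}

\begin{lem}\label{lem:sound}
If at most $0.058n$ vertices are wrong at the end of Step~2, then none is.
\end{lem}

\begin{proof}
Let $Y$ be the set of wrong vertices. Each $v\in Y$ has at least $d/10$ neighbors in $G$ that carry the color $\sigma(v)$. None of them lies in $V_{\sigma(v)}$, so they all lie in $Y$. By~\eqref{eq:mix},
\[
\frac d{10}|Y|\le e(Y,Y)\le\Big(0.058+\frac1{24}\Big)d|Y|.
\]
Since $0.058+\frac1{24}<\frac1{10}$, the set $Y$ is empty.
\end{proof}

\begin{lem}\label{lem:large}
If a candidate has at most $0.058n$ wrong vertices, then at the end of Step~2 every class $V_i$ contains at least $n/5$ correct vertices.
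\end{lem}

\begin{proof}
Let $X_i$ be the current set of correct vertices in $V_i$. It starts with at least $0.272n$ vertices and only shrinks. Suppose that one of these sets drops below $n/5$, and stop the process the first time this happens, say to $X_i$.

More than $0.072n$ vertices have left $X_i$. Each of them, when it left, had fewer than $d/10$ neighbors of some color $j\ne i$. So it has fewer than $d/10$ host neighbors in the current $X_j$. The same $j$ serves for a set $R$ of more than $0.036n$ of these vertices. As $|X_j|\ge n/5$ still holds,
\[
e(R,X_j)<\frac d{10}|R|\le\frac12\cdot\frac dn|R||X_j|.
\]
Now~\eqref{eq:mix} gives $|R||X_j|\le(2\lambda/d)^2n^2\le n^2/144$. But $|R||X_j|>0.0072n^2>n^2/144$.
\end{proof}

\subsection{Safe recoloring}

\begin{lem}\label{lem:recolor}
Suppose that Step~3 starts with no wrong vertices and with at least $n/5$ vertices of each color. Then it ends with no wrong vertices, and the set $U$ of vertices that remain free has these properties:
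\begin{enumerate}
\item[(a)] every $v\in U$ has a color $j$ such that $v$ has no host neighbor in $V_j\setminus U$;
\item[(b)] $|U|\le15(\lambda/d)^2n\le n/38$.
\end{enumerate}
\end{lem}

\begin{proof}
If a vertex has correct neighbors of two colors in $G$, then its planted color is the third one. So no wrong vertex is created.

At the end, the colored neighbors in $G$ of a vertex $v\in U$ show at most one color. Thus some color $j\ne\sigma(v)$ is absent, which gives (a). For each $j$ we have $|V_j\setminus U|\ge n/5$, so by~\eqref{eq:empty} at most $5(\lambda/d)^2n$ vertices have no host neighbor in $V_j\setminus U$. Summing over $j$ gives (b).
\end{proof}

\subsection{The free components are small}

Now let $H$ be a $d$-regular $\lambda$-expander with $\lambda\le d/24$, and let $\sigma$ be random. For $C\subseteq V$, let $\partial C$ be the set of vertices outside $C$ with a host neighbor in $C$. Call $C$ \emph{stuck} if for each $v\in C$ some color is missing from the planted colors of the host neighbors of $v$ in $\partial C$. This notion does not refer to the algorithm.

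\begin{lem}\label{lem:stuck}
With probability at least $1-n^{-2}$, no set $C$ that is connected in $H$ and satisfies $\log_3n\le|C|\le n/38$ is stuck.
\end{lem}

\begin{proof}
Fix such a set $C$, and put $s=|C|$ and $t=|\partial C|$. We have $t>24s$, since otherwise~\eqref{eq:mix} would give
\[
ds=e(C,C\cup\partial C)\le\frac{25}{38}ds+5\lambda s<ds.
\]
There are $3^s$ ways to name a missing color for each vertex of $C$. Each such choice forbids at least one color at every vertex of $\partial C$. Hence
\[
\Pr[C\text{ is stuck}]\le3^s\Big(\frac23\Big)^t=w(C)\cdot30^s\Big(\frac{20}{27}\Big)^t,
\qquad\text{where }w(C)=\Big(\frac1{10}\Big)^s\Big(\frac9{10}\Big)^t.
\]
Since $30(20/27)^{24}<30(3/4)^{24}<1/27$, this is at most $w(C)\,27^{-s}\le w(C)\,n^{-3}$.

Keep each vertex of $H$ independently with probability $1/10$. Then $w(C)$ is the probability that $C$ is a component of the subgraph induced by the kept vertices. The sum of $w(C)$ over all connected sets is thus the expected number of components, which is at most $n$. The union bound finishes the proof.
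\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Run Steps~1--4. This takes polynomial time, because Step~4 tries at most $n$ colorings per component, and any output is legal.

With high probability, both~\eqref{eq:hyp} and the conclusion of Lemma~\ref{lem:stuck} hold. Consider the candidate from Lemma~\ref{lem:spectral}. By Lemmas~\ref{lem:sound} and~\ref{lem:large}, Step~2 leaves it with no wrong vertices and with at least $n/5$ vertices of each color. So Lemma~\ref{lem:recolor} applies. By (a), every component of $H[U]$ is stuck, and by (b) it has at most $n/38$ vertices. It therefore has fewer than $\log_3n$ vertices, and the same is true of the components of $G[U]$.

Each component of $G[U]$ has a coloring consistent with the colored vertices, namely $\sigma$, and no edge joins two components. Hence Step~4 finds a legal coloring of $G$. \qed

\medskip
The theorem also holds for a uniformly random \emph{balanced} planting. A random planting is balanced with probability $\Omega(1/n)$ when $3$ divides $n$, so the failure probability in Lemma~\ref{lem:stuck} becomes $O(1/n)$.

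\section{Partial colorings in all four models}\label{app:partial}

We prove Theorem~\ref{thm:partial}. If $\lambda>d/24$, the empty coloring will do, since $n\le576(\lambda/d)^2n$. Otherwise, the only new task under~\eqref{eq:hyp} is to recognize a good candidate.

\subsection{Choosing a candidate}

Assume~\eqref{eq:hyp}. \emph{Accept} a candidate if the partial coloring left by Step~2 is legal and uses every color at least $n/5$ times. By Lemmas~\ref{lem:spectral}--\ref{lem:large}, some candidate is accepted. We apply Step~3 to any accepted candidate and output the result.

Let $T_1,T_2,T_3$ be the color classes of this candidate after Step~2. Choose $\pi(i)$ to maximize $a_i=|T_i\cap V_{\pi(i)}|$, and put $b_i=|T_i|-a_i$. Since $T_i$ is independent in $G$, no host edge joins $T_i\cap V_{\pi(i)}$ to the rest of $T_i$. So $a_ib_i\le n^2/576$ by~\eqref{eq:empty}. From $a_i\ge n/15$ we obtain, in turn,
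\[
b_i<0.027n,\qquad a_i>0.173n,\qquad b_i<0.011n.
\]
Every planted class has at most $0.34n<2\cdot0.173n$ vertices, so $\pi$ is a permutation. After renaming the colors by $\pi$, at most $0.033n$ vertices are wrong. By Lemma~\ref{lem:sound}, none is. By Lemma~\ref{lem:recolor}, the output is a $15(\lambda/d)^2n$-partial coloring. This settles $H_A/P_A$ and $H_A/P_R$.

\subsection{Random hosts}

A sparse random host may violate~\eqref{eq:hyp} because of its vertices of high degree. We use the following published bound.

\begin{thm}[Le, Levina and Vershynin {\cite[Theorems 1.1 and 2.1]{LLV}}]\label{thm:llv}
There is a constant $K$ such that, for $d$ at least a large constant, $H\sim G_{n,d/n}$ has the following property with high probability. If $H'$ has maximum degree at most $2d$ and is obtained from $H$ by deleting only edges that touch vertices of degree more than $2d$, then $\|A_{H'}-\Ex A_H\|\le K\sqrt d$.
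\end{thm}

Form $G'$ from $G$ by deleting all edges at vertices whose degree in $G$ exceeds $2d$. For the analysis, let $H'$ be $G'$ together with those monochromatic edges of $H$ whose two ends both have degree at most $2d$ in $H$. Then $H'$ is as in Theorem~\ref{thm:llv}, and planting $\sigma$ in $H'$ yields exactly $G'$.

Since $\|\Ex A_H-\frac dnJ\|\le1$, the host $H'$ satisfies~\eqref{eq:hyp} with $\lambda=K\sqrt d+1$ once $d$ is large enough. The algorithm above, applied to $G'$, finds an $O(n/d)$-partial coloring. This settles $H_R/P_A$ and $H_R/P_R$. \qed

\section{Random host and adversarial planting, $H_R/P_A$}\label{app:RA}

We prove Theorem~\ref{thm:hard}. Call a graph \emph{sparse} if every set $I$ of its vertices spans at most $\frac74|I|$ edges.

\begin{lem}\label{lem:gadget}
Deciding 3-colorability is NP-hard for sparse graphs whose number of vertices is divisible by $3$ and which have a balanced legal coloring whenever they are 3-colorable.
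\end{lem}

\begin{proof}
The problem is NP-hard for graphs of maximum degree four~\cite{GJS}. Replace each vertex by a copy of $K_4$ minus an edge, and attach its edges to the two nonadjacent vertices (the \emph{tips}), at most two to each. The tips of a copy agree in every legal coloring, so 3-colorability is unchanged.

In an induced subgraph, a vertex of degree four must be a tip for which both non-tips of its copy are present. Non-tips have degree at most three. So at most half of the vertices have degree four, and the average degree is at most $7/2$. Finally, take three disjoint copies of the graph, so that shifting the colors cyclically balances any legal coloring.
\end{proof}

Let $Q$ be such a graph, with $k$ vertices and $m$ edges. Put $p=n^{\delta-1}$, where $n=k^r$. Since $3/7<\delta<1/2$, we can fix the integer $r$ so large that, as $k\to\infty$,
\begin{equation}\label{eq:param}
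k^2p^{-7/4}/n\to0\qquad\text{and}\qquad k^2np^2\to0.
\end{equation}
Let $H_0\sim G_{n,p}$, let $\varphi:V(Q)\to V$ be an independent uniformly random injection, and let $H=H_0\cup\varphi(Q)$.

\begin{lem}\label{lem:tv}
The total variation distance between $H$ and $H_0$ is $o(1)$.
\end{lem}

\begin{proof}
The likelihood ratio at a graph $\Gamma$ is $\ell(\Gamma)=p^{-m}\Pr_\varphi[\varphi(Q)\subseteq\Gamma]$. Let $\psi$ be an independent copy of $\varphi$, and let $I$ be the set of vertices that $\varphi$ maps into the image of $\psi$. By sparseness, $\varphi(Q)$ and $\psi(Q)$ share at most $\frac74|I|$ edges. A given set of $j$ vertices is contained in $I$ with probability at most $(k/n)^j$. With $z=p^{-7/4}$, we get from~\eqref{eq:param} that
\[
\Ex\,\ell(H_0)^2\le\Ex\,z^{|I|}\le\sum_{I'\subseteq V(Q)}z^{|I'|}\Pr[I'\subseteq I]\le\Big(1+\frac{kz}n\Big)^k=1+o(1).
\]
As $\Ex\,\ell(H_0)=1$, the Cauchy--Schwarz inequality gives $\Ex|\ell(H_0)-1|=o(1)$.
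\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $B$ be the image of $\varphi$ and let $W=V\setminus B$. The reduction places $\varphi(Q)$ on $B$. On $W$ it places a $G_{n-k,p}$ graph with a uniformly random balanced planting, and it puts no edges between $B$ and $W$. Call the resulting distribution $\mathcal D$. The reduction runs the assumed algorithm on a sample from $\mathcal D$, and accepts if it obtains a legal coloring.\footnote{If $p$ is not efficiently computable, try every multiple of $n^{-3}$ in $[0,1]$ in its place. The closest one changes $\mathcal D$ by at most $1/n$.} It never accepts if $Q$ is not 3-colorable. Suppose then that $Q$ has a balanced legal coloring $\chi$.

Let $\mathcal E$ be the event that $H_0$ has no edge inside $B$, that no vertex of $W$ has two neighbors in $B$, and that at most $n/4$ vertices of $W$ have one. By Markov's inequality and~\eqref{eq:param}, it fails with probability at most $k^2p+k^2np^2+4kp=o(1)$.

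On $\mathcal E$, plant the following balanced coloring in $H$. Color $B$ according to $\chi$. Give each vertex of $W$ that has a neighbor in $B$ the color of that neighbor. Complete this uniformly at random to a balanced coloring of $W$, which is possible because $n/4\le|W|/3$. The planting keeps $\varphi(Q)$ and deletes all edges between $B$ and $W$.

Given $\varphi$, neither $\mathcal E$ nor the planted coloring depends on $H[W]$. By symmetry, given $\mathcal E$ the map $\varphi$ is still uniform, and the coloring of $W$ is uniform among the balanced ones. So, conditioned on $\mathcal E$, the resulting graph has distribution $\mathcal D$.

Call a host \emph{easy} if the algorithm succeeds with probability at least $\gamma/2$ for every balanced planting in it. The algorithm succeeds with probability at least $\gamma$ against the adversary that always picks the worst planting, so $H_0$ is easy with probability at least $\gamma/2$. By Lemma~\ref{lem:tv}, with probability at least $\gamma/2-o(1)$ the host $H$ is easy and $\mathcal E$ holds. The reduction therefore accepts with probability at least $\gamma^2/4-o(1)$. Together with Lemma~\ref{lem:gadget}, this gives $\mathrm{NP}=\mathrm{RP}$.
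\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} N.~Alon and F.~R.~K. Chung. Explicit construction of linear sized tolerant networks. \emph{Discrete Math.} 72, 1988.

\bibitem{AK} N.~Alon and N.~Kahale. A spectral technique for coloring random 3-colorable graphs. \emph{SIAM J. Comput.} 26, 1997.

\bibitem{ABS} S.~Arora, B.~Barak and D.~Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM} 62, 2015.

\bibitem{BV} S.~Ben-Shimon and D.~Vilenchik. Message passing for the coloring problem: Gallager meets Alon and Kahale. arXiv:0710.3928, 2007.

\bibitem{BS} A.~Blum and J.~Spencer. Coloring random and semi-random $k$-colorable graphs. \emph{J. Algorithms} 19, 1995.

\bibitem{BHSV} R.-D. Buhai, Y.~Hua, D.~Steurer and A.~V\'ari-Kakas. Finding colorings in one-sided expanders. arXiv:2508.02825, 2025.

\bibitem{DF} R.~David and U.~Feige. On the effect of randomness on planted 3-coloring models. In \emph{STOC}, 2016. Full version: arXiv:1603.05183.

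\bibitem{DK} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1970.

\bibitem{FG} U.~Feige and V.~Grinberg. How to hide a clique? arXiv:2004.12258, 2020.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1, 1976.

\bibitem{JP} A.~Juels and M.~Peinado. Hiding cliques for cryptographic security. \emph{Des. Codes Cryptogr.} 20, 2000.

\bibitem{Kes} H.~Kesten. \emph{Percolation Theory for Mathematicians}. Birkh\"auser, 1982.

\bibitem{KRS} M.~Krivelevich, D.~Reichman and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.} 29, 2015.

\bibitem{KLT} A.~Kumar, A.~Louis and M.~Tulsiani. Finding pseudorandom colorings of pseudorandom graphs. In \emph{FSTTCS}, 2017.

\bibitem{LLV} C.~M. Le, E.~Levina and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017. arXiv:1506.00669.

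\bibitem{McS} F.~McSherry. Spectral partitioning of random graphs. In \emph{FOCS}, 2001.

\bibitem{WK} W.~Wrzos-Kaminska. Recovering planted colorings in sublinear time. arXiv:2608.02338, 2026.

\end{thebibliography}

\end{document}
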